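# Weighted Distributed Estimation of Optimal Policies in Three Rounds of Communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $K$ agents sample a discounted Markov decision process with $d$ state-action pairs and effective horizon $H$. Salgia and Chi (2024) attained the full sample accuracy with $\tilde O(H)$ rounds of communication and $\tilde O(dH)$ bits per agent. They proved these costs unavoidable for Q-learning with intermittent averaging, leaving open whether other algorithms can do better. We show that three rounds and $\tilde O(d)$ bits per agent suffice, for every $K$ and every accuracy $\epsilon\le1$, to estimate both the optimal Q-function and an $\epsilon$-optimal policy. The estimator corrects and combines local estimates through a weight matrix built on an independent data split. The main technical result is that $\tilde O(H)$ draws per pair give sufficiently accurate weights. We also prove that a single round requires $\tilde\Theta(dH)$ bits per agent in the worst case.

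## 1. Introduction

Reinforcement learning needs large amounts of data, and these are often collected by many agents that cannot afford to pool them. A federated method aims at the accuracy of the full sample while exchanging only a few short messages. For smooth estimation problems, averaging local estimators achieves this when the number of data blocks is moderate (Zhang et al., 2013). Optimal control is harder, because the maximum in the Bellman equation gives local estimators a bias that can be as large as their standard error.

Khodadadian et al. (2022) and Woo et al. (2023) showed that federated Q-learning gains a linear speedup in the number of agents, with a suboptimal dependence on the horizon. Salgia and Chi (2024) obtained the optimal sample complexity with their Fed-DVR-Q algorithm, which uses $\tilde O(H)$ rounds and $\tilde O(dH)$ bits per agent. Here $\tilde O$ hides logarithmic factors. They proved matching lower bounds for algorithms that alternate local Q-learning updates with averaging, and asked whether the communication can be reduced outside that class. To our knowledge, theirs is the best guarantee that is both sample-optimal and valid for all $K$. Sending the raw data takes only one round, so the question concerns rounds and bits together.

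We answer it with a preconditioned correction of local estimates, which has a parallel in distributed M-estimation. Gu and Chen (2022) combine bias-corrected local estimators by estimated matrix weights. They compute the weights and the corrected estimators on different halves of each block, so that dependence between the two cannot accumulate over the blocks. We use a similar data split for the Bellman equation. Their analytic bias formula needs derivatives that do not exist here, and our correction is a held-out Bellman residual. The weight is a rough estimate of the transition kernel.

The table compares the costs of reaching the full sample accuracy.

| Method | Rounds | Bits per agent |
|---|---|---|
| Fed-DVR-Q | $\tilde O(H)$ | $\tilde O(dH)$ |
| Corollary 1 with $R=1$ | 1 | $\tilde O(dH)$ |
| Corollary 1 with $R=2$ | 2 | $\tilde O(dH^{1/3})$ |
| Corollary 1 with $R=3$ | 3 | $\tilde O(d)$ |

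The one-round cost is optimal up to logarithmic factors among all protocols. The method also applies when the agents live in different environments.

Section 2 sets up the problem, and Section 3 gives the one-round lower bound. Section 4 introduces the weighted estimator, and Section 5 turns it into a protocol for any number of agents. Section 6 lists what remains open. All proofs are in the Appendix.

## 2. Preliminaries

Let $\mathcal S$ and $\mathcal A$ be finite state and action sets, and let $d=|\mathcal S||\mathcal A|$. A state-action pair is written $x=(s,a)$. The discount factor is $\gamma\in[1/2,1)$, and $H=1/(1-\gamma)$.

**Assumption 1 (Sampling).** The reward $r(x)\in[0,1]$ is known. For each pair $x$, agent $k\in\{1,\dots,K\}$ holds $n$ draws from $P_k(\cdot\mid x)$. All draws are independent. The target kernel is $P=K^{-1}\sum_kP_k$.

**Assumption 2 (Homogeneity).** $P_k=P$ for all $k$.

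Assumption 2 is in force except where we say otherwise. The full sample has $N=nK$ draws per pair.

For $u\in\mathbb R^{\mathcal S}$ write $Pu(x)=\sum_{s'}P(s'\mid x)u(s')$. The optimal value functions satisfy
$$
Q^*=r+\gamma PV^*,\qquad V^*(s)=\max_aQ^*(s,a).
$$
Policies are stationary and deterministic, $V^\pi$ is the value of $\pi$, and $\pi^*$ is an optimal policy. With $\|\cdot\|$ the maximum norm, an output $(\hat Q,\hat\pi)$ has error
$$
\operatorname{err}=\max\{\|\hat Q-Q^*\|,\ \|V^*-V^{\hat\pi}\|\}.
$$

Fix $\delta\in(0,1/3]$ and put
$$
\ell=\log(dN/\delta),\qquad h=H\ell .
$$
The letters $c,C,C_0,C_1,\dots$ denote absolute positive constants. With the full sample, the minimax error is of order $\sqrt{H^3/N}$ up to logarithmic factors (Azar et al., 2013; Agarwal et al., 2020). Our benchmark is therefore $\sqrt{H^3\ell/N}$.

In one *round*, each agent uploads a message and the server then broadcasts a message. Uploads may depend on the agent's data and on earlier broadcasts. The output is produced by the server or by agent 1.

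We need three more pieces of notation. The *gap* of a pair is $\Delta(x)=V^*(s)-Q^*(x)\ge0$. For a function $f$ on pairs and a function $u$ on states, define
$$
\langle f\rangle^\pi_s=E\Big[\sum_{t\ge0}\gamma^tf(s_t,\pi(s_t))\,\Big|\,s_0=s\Big],\qquad 
\mathcal Du(x)=\gamma Pu(x)-u(s),
$$
where the chain follows $P$. We drop $\pi$ and $s$ when a statement holds for all of them. Telescoping and the Bellman equation give
$$
\langle1\rangle=H,\qquad \langle\mathcal Du\rangle^\pi_s=-u(s),\qquad \mathcal DV^*=-\Delta-r,\qquad \langle\Delta\rangle^\pi_s=V^*(s)-V^\pi(s)\in[0,H].\tag{1}
$$

## 3. Full Sample versus One-Round Estimation

One might hope that a good bias correction would let each agent send a single summary of length about $d$. The first theorem rules this out. It allows arbitrary messages and shared randomness, and the output may use all the messages together with the data of agent 1.

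**Theorem 1.** *Let $H\ge2$ be an integer, $n\le H$ and $K\ge H^2$. Let $m\ge H^2$ be a multiple of $H$, and take $|\mathcal S|=2m+1$ and $|\mathcal A|=m+1$. There is a reward function with the following property. For every one-round protocol with uploads of $B\ge d$ bits, some kernel $P$ satisfies*
$$
\Pr\Big\{\|\hat Q-Q^*\|\ge c\sqrt{\frac{H^3d}{KB}}\Big\}\ge\frac13 .
$$
*The same statement holds for $\|V^*-V^{\hat\pi}\|$.*

Hence the benchmark requires $\max(B,d)\ge c\,nd/\ell$. When $n\le H$, a one-round protocol can save only logarithmic factors over sending the raw data. At $n=H$ the cost is $\tilde\Omega(dH)$ bits.

In the construction, a fraction $1/H$ of the states are especially valuable, and no single agent can tell which they are. An agent therefore does not know which of its transitions are worth reporting. This suggests letting the agents learn approximate values from one another before they summarize their data.

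## 4. Weighted Distributed Estimator

### 4.1 Formulation

Suppose agent $k$ has a pilot estimate $V_k$ of $V^*$. On fresh data it forms an empirical kernel $\hat P_k$ and computes the vector $\hat P_kV_k$ of length $d$. Set
$$
\bar V=\frac1K\sum_kV_k,\qquad \bar Z=\frac1K\sum_k\hat P_kV_k .
$$
Let $\tilde P$ be an empirical kernel from another independent split. The weighted estimator is the solution of
$$
\hat Q=r+\gamma\bar Z+\gamma\tilde P(\hat V-\bar V),\qquad \hat V(s)=\max_a\hat Q(s,a),\tag{2}
$$
together with a greedy policy $\hat\pi$ for $\hat Q$. This is a planning problem with kernel $\tilde P$ and reward $r+\gamma(\bar Z-\tilde P\bar V)$. It has a unique solution, which can be computed by linear programming.

The resemblance to Gu and Chen (2022) is clearest when there is only one action. With $W=I-\gamma\tilde P$, equation (2) becomes
$$
\hat V=(KW)^{-1}\sum_kW\big\{V_k+W^{-1}(r+\gamma\hat P_kV_k-V_k)\big\}.
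$$
Each local estimate is corrected and combined through a matrix that is independent of it. Here that matrix estimates the Jacobian of the estimating equation and is common to the blocks.

**Assumption 3 (Independent splits).** The pilots lie in $[-2H,2H]^{\mathcal S}$ and are treated as fixed, by conditioning on the data that produced them. Each $\hat P_k$ uses $n'$ further draws per pair from agent $k$. The kernel $\tilde P$ uses $M\le N':=Kn'$ draws per pair, disjoint from all of these. If Assumption 2 fails, the pilots coincide and $\tilde P$ takes equally many draws from each agent.

### 4.2 Error measure and results

An argument in the maximum norm shows that (2) multiplies the pilot error by about $H/\sqrt M$, which requires $M$ of order $H^2$. This is too much for our purpose. When $N\approx H^3$ and $n\approx K$, one agent holds only about $H^{3/2}$ draws per pair, and collecting one draw from every agent gives no more.

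We use instead the error measure
$$
\Phi(u)=\max_{\pi,s}\big\langle\,|\mathcal Du|-3\Delta\,\big\rangle^\pi_s .
$$
It charges $u$ for its absolute Bellman increments along every policy, after an allowance proportional to the suboptimality of that policy. Let
$$
\sigma_u^2(x)=\gamma^2\operatorname{Var}_{s'\sim P(\cdot\mid x)}u(s').
$$

**Lemma 1.**

*(a) $\Phi$ is convex, $\|u\|\le\Phi(u)$, $\Phi(u+e)\le\Phi(u)+2H\|e\|$, and $\Phi(-V^*)\le H$.*

*(b) $\langle\sigma_u\rangle\le\sqrt{2H}\,\{\Phi(u)+2\langle\Delta\rangle\}$.*

*(c) If $\Phi(V-V^*)\le H$, then $\langle\sigma_V^2\rangle\le20H^2$.*

**Lemma 2.** *Suppose that $V(s)=\max_a(r+\gamma PV+\xi)(s,a)$ for all $s$, and let $\hat\pi$ attain the maximum. Suppose also that $\langle|\xi|\rangle^\pi_s\le\beta+\frac12\langle\Delta\rangle^\pi_s$ for all $\pi$ and $s$. Then*
$$
\|V-V^*\|\le\beta,\qquad\|V^*-V^{\hat\pi}\|\le4\beta,\qquad\Phi(V-V^*)\le3\beta .
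$$

Lemma 1 says that a small $\Phi$ gives a small accumulated variance. Lemma 2 says that a small accumulated perturbation gives a small $\Phi$ again, which is what allows iteration.

Let $V^+$ be $\hat V$ clipped to $[-2H,2H]$ and rounded toward zero to a multiple of $1/N$. Put
$$
\varepsilon=\sqrt{H^3\ell/N'},\qquad\theta=\sqrt{h/M}.
$$

**Proposition 1.** *There are constants $C_0$ and $C_1$ with the following property. Let Assumptions 1 and 3 hold, with or without Assumption 2. Suppose that $M\ge C_0h$ and $\max_k\Phi(V_k-V^*)\le\varphi\le H$. Then $C_1\theta\le1/2$, and with probability at least $1-\delta/N$,*
$$
\max\{\Phi(V^+-V^*),\ \operatorname{err}\}\le C_1(\varepsilon+\theta\varphi)\le H .
$$

Thus $\tilde O(H)$ draws per pair are enough for the weights. Their noise multiplies only the error of the pilots.

### 4.3 Relation to variance reduction and surrogate methods

With a common pilot and an exact $\bar Z$, equation (2) is the operator splitting value iteration of Rakhsha et al. (2022). Their guarantee requires the discrepancy between the two kernels to be small relative to $1/H$. Proposition 1 does not require this, and $\tilde P(\cdot\mid x)$ may even be far from $P(\cdot\mid x)$ in total variation.

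Recentering at a pilot underlies variance-reduced value iteration and Q-learning (Sidford et al., 2018; Wainwright, 2019). Combining an averaged score with a cheap Hessian is standard in distributed regression (Shamir et al., 2014; Lee et al., 2017; Wang et al., 2017; Jordan et al., 2019).

Our proofs use the total variance argument of Azar et al. (2013) and the absorbing-state device of Agarwal et al. (2020). Li et al. (2020) showed that $\tilde O(H)$ draws per pair already make model-based planning useful. Offsetting errors by gaps resembles the clipping argument of Simchowitz and Jamieson (2019). The new ingredient is the measure $\Phi$ and its contraction at the rate $\sqrt{h/M}$.

## 5. Debiased Estimation for Diverging $K$

The weights can come from two sources. If $n$ is large, each agent has enough data of its own. If $K$ is large, a few raw transitions from each agent suffice. Since $nK$ is at least of order $H^3\ell$, one of the two sources is always adequate.

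**Algorithm 1.** The inputs are the number of rounds $R$ and an integer $0\le q\le n'$, where $n'=\lfloor n/(2R+1)\rfloor$.

1. Each agent splits its draws at every pair into folds $0,1,\dots,2R$ of size $n'$.
2. If $n'\ge C_0h$, agent $k$ solves (2) with $\bar V=0$, $\bar Z=0$ and $\tilde P$ from its fold $0$, and sets $V_k=V^+$. Otherwise it sets $V_k=0$.
3. In round $j=1,\dots,R$, agent $k$ uploads $V_k$ and $\hat P_kV_k$, with $\hat P_k$ computed from fold $2j-1$. The round then ends in one of two ways.
   - *Pooled weights, if $Kq\ge n'$.* Each upload also contains $q$ draws per pair from fold $2j$. The server pools them into $\tilde P$, solves (2) and broadcasts $V^+$, which becomes every agent's pilot.
   - *Local weights, if $Kq<n'$.* The server broadcasts $\bar V$ and $\bar Z$. Each agent solves (2) with $\tilde P$ from its own fold $2j$, and takes its own $V^+$ as the new pilot.
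4. The output is the last $(\hat Q,\hat\pi)$ computed by the server or by agent 1.

**Theorem 2.** *Under Assumptions 1 and 2, let $n\ge2R+1$ and $M=\max(n',Kq)\ge C_0h$. With probability at least $1-\delta$, Algorithm 1 satisfies*
$$
\operatorname{err}\le C\sqrt{\frac{H^3\ell}{N'}}+CH\min\Big\{1,\sqrt{\frac h{n'}}\Big\}\Big(C_1\sqrt{\frac hM}\Big)^{R}.
$$
*Each upload has at most $Cd(q+1)\ell$ bits, and each broadcast has at most $Cd\ell$ bits.*

The first term is the full sample error. The second is what remains of the local error after $R$ corrections. The next statement, our main result, makes the second term no larger in order than the first.

**Corollary 1.** *Under Assumptions 1 and 2, let $R\in\{1,2,3\}$, $n\ge7$ and $N\ge CH^3\ell$. Choose*
$$
q=\min\big\{n',\ \lceil\ell H^{(3-R)/(R+1)}\rceil\big\}.
$$
*Then $\operatorname{err}\le C\sqrt{H^3\ell/N}$ with probability at least $1-\delta$, and each agent sends at most $Cd\ell^2H^{(3-R)/(R+1)}$ bits.*

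*In particular, for every $K$ and every $\epsilon\in(0,1]$, three rounds and $Cd\ell^2$ bits per agent give $\operatorname{err}\le\epsilon$ once $n\ge\max\{7,\ CH^3\ell/(K\epsilon^2)\}$.*

The condition $n\ge7$ is harmless, since for smaller $n$ the raw data already fit into $Cd\ell$ bits. The case $R=1$ matches Theorem 1 up to logarithmic factors.

The factor $d$ is present even in problems without a horizon effect. For $\gamma=1/2$, transitions into two absorbing states encode order $d$ Bernoulli means. Taking signs reduces bounded Gaussian mean estimation to this problem, and there order $d$ bits per machine are needed for the full sample rate under any amount of interaction (Braverman et al., 2016).

When the environments differ, the averaged kernel is the usual target (Jin et al., 2022). An agent's own data can then no longer supply the weights, but pooled draws still can.

**Theorem 3.** *Under Assumption 1 alone, let $R=\lceil\log_2N\rceil$, $n\ge2R+1$ and $N'\ge C_0h$. Run Algorithm 1 from zero pilots, always with pooled weights, and with $q=\lceil C_0h/K\rceil$. With probability at least $1-\delta$,*
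$$
\operatorname{err}\le C\sqrt{H^3\ell\log N/N}.
$$
*Each upload has at most $Cd\ell(1+h/K)$ bits.*

No similarity among the $P_k$ is required. For $K\ge H$, the cost is again $\tilde O(d)$ bits per agent, now over logarithmically many rounds.

## 6. Discussion

The factor $H$ in the communication cost of federated Q-learning is not intrinsic to the learning problem. It is unavoidable in one round and disappears in three. This is consistent with the lower bound of Salgia and Chi (2024), because Algorithm 1 lies outside their class. The price is storage, as the party that solves (2) keeps up to $\min(M,|\mathcal S|)$ transition entries per pair.

We have not determined whether two rounds with $\tilde O(d)$ bits suffice for all $n$ and $K$. Theorem 1 identifies the worst-case cost of one round, but it covers only $n\le H$ and large action sets. All results assume independent draws at every pair, and sampling along trajectories would need further arguments.

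## Appendix: Proofs

### A.1 Proof of Lemma 1

(a) The function $\Phi$ is a maximum of convex functions. Along $\pi^*$ we have $\langle\Delta\rangle=0$, so (1) gives
$$
|u(s)|\le\langle|\mathcal Du|\rangle^{\pi^*}_s\le\Phi(u).
$$
The third claim follows from $|\mathcal De|\le2\|e\|$. Finally, $|\mathcal DV^*|-3\Delta=r-2\Delta\le1$, which gives $\Phi(-V^*)\le H$.

(b) Since $\gamma Pu(x)=u(s)+\mathcal Du(x)$,
$$
\sigma_u^2(x)=\gamma^2P(u^2)(x)-\{u(s)+\mathcal Du(x)\}^2\le\mathcal D(u^2)(x)-2u(s)\,\mathcal Du(x).
$$
By (1), $\langle\mathcal D(u^2)\rangle\le0$. Hence
$$
\langle\sigma_u^2\rangle\le2\|u\|\,\langle|\mathcal Du|\rangle.\tag{3}
$$
The right side is at most $2\Phi(u)\{\Phi(u)+3\langle\Delta\rangle\}\le2\{\Phi(u)+2\langle\Delta\rangle\}^2$. The Cauchy–Schwarz inequality $\langle\sigma_u\rangle^2\le H\langle\sigma_u^2\rangle$ completes the proof.

(c) By (a), $\|V\|\le2H$. By (1), $\langle|\mathcal DV^*|\rangle^\pi_s=V^*(s)\le H$, while $\langle|\mathcal D(V-V^*)|\rangle\le H+3\langle\Delta\rangle\le4H$. So $\langle|\mathcal DV|\rangle\le5H$, and (3) applied to $V$ gives the claim. ∎

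### A.2 Proof of Lemma 2

Let $u=V-V^*$ and $\hat\Delta(x)=V(s)-(r+\gamma PV+\xi)(x)$. Then $\hat\Delta\ge0$, with equality along $\hat\pi$. By (1),
$$
\mathcal Du=\Delta-\hat\Delta-\xi,\qquad -u(s)=\langle\Delta-\hat\Delta-\xi\rangle^\pi_s .
$$
Taking $\pi=\pi^*$ gives $-u(s)\le\langle|\xi|\rangle^{\pi^*}_s\le\beta$. Taking $\pi=\hat\pi$ gives
$$
u(s)+\langle\Delta\rangle^{\hat\pi}_s=\langle\xi\rangle^{\hat\pi}_s\le\beta+\tfrac12\langle\Delta\rangle^{\hat\pi}_s .
$$
Therefore $u(s)\le\beta$ and $\langle\Delta\rangle^{\hat\pi}_s\le2\{\beta-u(s)\}\le4\beta$. These are the first two claims.

For the third, note that
$$
|\mathcal Du|=2(\mathcal Du)_+-\mathcal Du\le2\Delta+2|\xi|-\mathcal Du .
$$
For every policy this yields
$$
\langle|\mathcal Du|\rangle^\pi_s\le2\langle\Delta\rangle^\pi_s+2\beta+\langle\Delta\rangle^\pi_s+u(s)\le3\langle\Delta\rangle^\pi_s+3\beta .\qquad∎
$$

### A.3 Proof of Proposition 1

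We take $C_0\ge3$, so that $N\ge M\ge3H\ell$. Put
$$
u=\hat V-V^*,\qquad\bar u=\bar V-V^*,\qquad w=\hat V-\bar V=u-\bar u .
$$
By convexity, $\Phi(\bar u)\le\varphi$. Equation (2) can be written as $\hat Q=r+\gamma P\hat V+\xi$, where
$$
\xi=\gamma(\bar Z-P\bar V)+\gamma(\tilde P-P)w.\tag{4}
$$

We use Bernstein's inequality in the following form. Consider $J$ independent centered variables, bounded in absolute value by $b$, with average variance at most $v$. With probability at least $1-2e^{-t}$, their average has absolute value at most $\sqrt{2vt/J}+2bt/(3J)$. We take $t=7\ell$ throughout. In the heterogeneous case we also use
$$
K^{-1}\sum_k\operatorname{Var}_{P_k(\cdot\mid x)}f\le\operatorname{Var}_{P(\cdot\mid x)}f .
$$

*Step 1: the averaged residual.* By Assumption 3, $\bar Z(x)$ is an average of $N'$ independent terms and has mean $P\bar V(x)$. Let $\bar\sigma^2=K^{-1}\sum_k\sigma_{V_k}^2$. Except with probability $2de^{-t}$, all pairs $x$ satisfy
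$$
\gamma|\bar Z-P\bar V|(x)\le C\big\{\sqrt{\ell/N'}\,\bar\sigma(x)+H\ell/N'\big\}.\tag{5}
$$

*Step 2: the weights.* The reward in the planning problem (2) is bounded in absolute value by $5H$, so $\|\hat V\|\le5H^2$.

Fix a state $s$. For $z\in\mathbb R$, let $V^z$ take the value $z$ at $s$ and satisfy (2) at all other states. By contraction, $V^z$ exists, is unique, and obeys $\|V^z-V^{z'}\|\le|z-z'|$. Moreover, $\hat V=V^{\hat V(s)}$.

For fixed $z$, the vector $V^z$ does not depend on the draws that form $\tilde P(\cdot\mid s,a)$, for any $a$. We may therefore condition on everything else and apply Bernstein's inequality to $(\tilde P-P)(V^z-\bar V)(s,a)$. We do so for all pairs and for all multiples $z$ of $1/N$ in $[-5H^2,5H^2]$. There are at most $11N^3$ such multiples.

One of these vectors $V^z$ is within $1/N$ of $\hat V$. Also $\sigma_{f+e}\le\sigma_f+\|e\|$ for all $f$ and $e$. Hence, except with probability $22dN^3e^{-t}$, all pairs $x$ satisfy
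$$
\gamma|(\tilde P-P)w|(x)\le C\big\{\sqrt{\ell/M}\,\sigma_w(x)+\ell\|w\|/M+1/N\big\}.\tag{6}
$$
The total failure probability of (5) and (6) is at most $24dN^3e^{-7\ell}\le\delta/N$. We work on the event where both hold.

*Step 3: contraction.* Lemma 1(c) and Cauchy–Schwarz give $\langle\bar\sigma\rangle\le\sqrt{20H^3}$. Lemma 1(a) and (b) give
$$
\|w\|\le\Phi(u)+\varphi,\qquad\langle\sigma_w\rangle\le\langle\sigma_u\rangle+\langle\sigma_{\bar u}\rangle\le\sqrt{2H}\{\Phi(u)+\varphi+4\langle\Delta\rangle\}.
$$
We also have $H/N\le H^2\ell/N'\le\varepsilon$ and $H\ell/M=\theta^2\le\theta$. Substituting into (4)–(6), we obtain, for all policies and starting states at once,
$$
\langle|\xi|\rangle\le C_2\big[\varepsilon+\theta\{\Phi(u)+\varphi+\langle\Delta\rangle\}\big].
$$
Take $C_0$ so large that $C_2\theta\le1/6$. Then Lemma 2 applies with
$$
\beta=C_2(\varepsilon+\theta\varphi)+\Phi(u)/6 .
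$$
Its conclusion $\Phi(u)\le3\beta$ rearranges to $\Phi(u)\le6C_2(\varepsilon+\theta\varphi)$. Consequently $\beta\le2C_2(\varepsilon+\theta\varphi)$, and Lemma 2 also bounds $\|u\|$ and $\|V^*-V^{\hat\pi}\|$.

Since $\bar\sigma\le2H$ and $\sigma_w\le\|w\|$, inequalities (5) and (6) give $\|\xi\|\le C(\varepsilon+\theta\varphi)$. This bounds $\hat Q-Q^*=\gamma Pu+\xi$.

By Lemma 1(a), rounding increases $\Phi$ by at most $2H/N\le2\varepsilon$. Fix $C_1$ large enough to cover all of these bounds, and then enlarge $C_0$ so that $C_1\theta\le1/2$. Since $M\le N'$, we have $\varepsilon\le H\theta$, and so $C_1(\varepsilon+\theta\varphi)\le H$. In particular $\|u\|\le H$, so the clipping has no effect. ∎

### A.4 Proofs of Theorem 2, Corollary 1 and Theorem 3

**Theorem 2.** Each round uses fresh folds, so Assumption 3 holds conditionally on the earlier ones. Equation (2) is solved at most $K(R+1)\le N$ times. By induction and a union bound, the conclusion of Proposition 1 holds for all of these solutions with probability at least $1-\delta$.

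Let $\varphi_j=\max_k\Phi(V_k-V^*)$ after round $j$. Zero pilots have $\Phi(-V^*)\le H$. When $n'\ge C_0h$, Step 2 of the algorithm is the case of Proposition 1 with zero pilots and with $n'$ in place of $M$. In either case,
$$
\varphi_0\le H,\qquad\varphi_0\le CH\sqrt{h/n'} .
$$
For $j\ge1$ we have $\varphi_j\le C_1\varepsilon+C_1\theta\varphi_{j-1}\le H$. The same bound with $j=R$ holds for $\operatorname{err}$. Since $C_1\theta\le1/2$,
$$
\operatorname{err}\le2C_1\varepsilon+(C_1\theta)^R\varphi_0.\tag{7}
$$

The entries of $NV_k$, $Nn'\hat P_kV_k$, $NK\bar V$ and $NN'\bar Z$ are integers of absolute value at most $2HN^2\le2N^3$. They can be sent exactly with $O(\log N)$ bits each. A raw transition takes $\lceil\log_2|\mathcal S|\rceil$ bits. This proves the bounds on the message lengths. ∎

**Corollary 1.** Here $N'\ge N/14$, so we may assume that $N'\ge C_0^2H^3\ell$.

If $q=n'$, then $M=N'\ge C_0h$. The last term of (7) is at most $C_1\theta H=C_1\varepsilon$.

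Otherwise $q\ge\ell H^{(3-R)/(R+1)}\ge\ell$. Then $M^2\ge n'Kq\ge N'\ell\ge C_0^2h^2$, so Theorem 2 applies. Furthermore,
$$
M^R\ge(n')^{(R-1)/2}(Kq)^{(R+1)/2}=K(N')^{(R-1)/2}q^{(R+1)/2}\ge KH^R\ell^R .
$$
Thus $\theta^R\le K^{-1/2}$, and the last term of (7) is at most $CH\sqrt{h/(n'K)}=C\varepsilon$. The bit count follows from Theorem 2. ∎

**Theorem 3.** The condition $N'\ge C_0h$ gives $q\le n'$, and $M=Kq\ge C_0h$. The pilots always coincide and the weights are pooled evenly, so Assumption 3 holds. The derivation of (7), now with $\varphi_0\le H$, gives
$$
\operatorname{err}\le2C_1\varepsilon+H/N\le C\varepsilon .
$$
It remains to note that $N'\ge N/(4R+2)$. The bits are counted as in Theorem 2. ∎

### A.5 Proof of Theorem 1

Hiding one perturbed coordinate among many follows Shamir (2014). Bounding information through conditional means given the message follows Han et al. (2018).

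*Step 1: the construction.* The states are a set $T$ of $m$ *sites*, $m$ *hubs*, and an absorbing sink with reward zero. The actions are $0,1,\dots,m$. Divide $T$ into $m/H$ groups of size $H$. Let $G\subset T$ contain one site from each group, chosen uniformly and independently.

- At a site, action $0$ has reward $1$. At a site in $G$ it stays in place. At any other site it stays with probability $\gamma=1-1/H$, and otherwise moves to the sink.
- At a site, action $j\ge1$ moves to hub $j$ and has reward $1/(1+\gamma)$.
- At a hub, every action has reward $1/(1+\gamma)$ and moves to a uniformly distributed site.

Call this kernel $P_{G,0}$. There are $d_0=m(m+1)\ge d/3$ hub pairs. Put
$$
\kappa=B/d_0\ge1,\qquad\zeta^2=\frac{H}{2000K\kappa}\le\frac1{2000H},\qquad f_G=\mathbf 1_G-\frac1H .
$$
For a hub pair $x$, the kernel $P_{G,x}$ differs from $P_{G,0}$ only at $x$. There it gives site $t$ the probability $\{1+\zeta f_G(t)\}/m$.

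*Step 2: the values.* Let $b=H/(1+\gamma)$. This is the value of moving between hubs and sites forever. It is also the value of always playing action $0$ at a site outside $G$.

Write the largest optimal value of a hub as $b+y$, where $0\le y\le H-b$. Sites in $G$ have optimal value $H$, and the other sites have optimal value $b+\gamma y$. Let $p$ be the largest probability with which a hub pair leads into $G$. The Bellman equation gives $y=\gamma\{p(H-b)+(1-p)\gamma y\}$, that is,
$$
y=\frac{\gamma p(H-b)}{1-\gamma^2+\gamma^2p}.
$$
We have $H-b\ge H/3$ and $3/(2H)\le1-\gamma^2\le2/H$. So for $p\le2/H$, the derivative of $y$ in $p$ is at least $H^2/64$.

Under $P_{G,0}$ we have $p=1/H$, and under $P_{G,x}$ we have $p=(1+\gamma\zeta)/H$. The corresponding values $y_0$ and $y_1$ do not depend on $G$ or $x$, and
$$
y_1-y_0\ge\zeta H/128\ge c\sqrt{H^3d/(KB)}.\tag{8}
$$

*Step 3: reduction to conditional means.* Condition on all the randomness of the protocol, and fix one agent with message $U$. Let $O$ be its draws at the sites. Let $\nu_x\in\mathbb Z^T$ count its $n$ draws at the hub pair $x$.

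Write $E_0$ for expectation when $G$ is random and the data follow $P_{G,0}$. Under this law, the hub draws are independent of $(G,O)$. Put $\lambda=n/m\le1/2$ and
$$
\mu_x=E_0[\nu_x\mid O,U]-\lambda\mathbf 1 .
$$

The likelihood ratio of $P_{G,x}$ to $P_{G,0}$ is $\prod_{i\le n}\{1+\zeta f_G(t_i)\}$, where $t_1,\dots,t_n$ are the draws at $x$. The function $f_G$ has mean zero and variance $v\le1/H$ under the uniform law. So the ratio equals
$$
1+\zeta f_G^\top(\nu_x-\lambda\mathbf 1)+\rho,\qquad E_0\rho^2=(1+\zeta^2v)^n-1-n\zeta^2v\le\zeta^4 .
$$
Let $I_{G,x}$ be the Kullback–Leibler divergence of the law of $U$ under $P_{G,x}$ from its law under $P_{G,0}$. It is at most the $\chi^2$ divergence between the corresponding laws of $(O,U)$. Therefore
$$
E_GI_{G,x}\le2\zeta^2E_0(f_G^\top\mu_x)^2+2\zeta^4.\tag{9}
$$

*Step 4: the effect of the bit budget.* We claim that
$$
d_0^{-1}\sum_xE_0\|\mu_x\|_2^2\le8\kappa.\tag{10}
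$$
For any deterministic array $\alpha=(\alpha_{x,t})$ with entries in $[-1,1]$, the multinomial moment generating function gives
$$
\log E_0\exp\Big\{\sum_x\alpha_x^\top(\nu_x-\lambda\mathbf 1)\Big\}\le\lambda\sum_{x,t}(e^{\alpha_{x,t}}-1-\alpha_{x,t})\le\tfrac12\sum_{x,t}\alpha_{x,t}^2 .
$$
Fix a value of $(O,U)$, and let $\alpha$ be $\mu$ clipped entrywise to $[-1,1]$. The conditional law of the hub draws has divergence $L=-\log\Pr_0(U\mid O)$ from their unconditional law, and $E_0L\le B\log2$. The variational formula for the divergence, together with $\alpha_{x,t}^2\le\alpha_{x,t}\mu_{x,t}$, gives
$$
\sum_{x,t}\alpha_{x,t}\mu_{x,t}\le2L .
$$

If $|\mu_{x,t}|\le2$, then $\mu_{x,t}^2\le2\alpha_{x,t}\mu_{x,t}$. Otherwise $\mu_{x,t}>2$, and Jensen's inequality gives
$$
\mu_{x,t}^2\le4(\mu_{x,t}-1)^2\le4E_0[\nu_{x,t}(\nu_{x,t}-1)\mid O,U].
$$
Since $E_0\nu_{x,t}(\nu_{x,t}-1)\le\lambda^2$ and $m\lambda^2=n^2/m\le1$, summation yields $\sum_xE_0\|\mu_x\|_2^2\le4B+4d_0$. This proves (10).

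*Step 5: the agent knows little about $G$.* In group $i$, let $F_i$ be the set of sites at which the agent observed no transition to the sink. Given $(O,U)$, the elements of $G$ are independent and uniform on the sets $F_i$. Moreover,
$$
|F_i|\sim1+\operatorname{Bin}(H-1,\gamma^n),\qquad\gamma^n\ge1/4 .
$$
It follows that $E_0|F_i|^{-1}\le4/H$. Comparison with $\operatorname{Bin}(H,1/4)$ and Chebyshev's inequality give $\Pr_0(|F_i|<H/8)\le12/H$.

Let $\omega_t=\Pr_0(t\in G\mid O)$ and $\bar f=\omega-\mathbf 1/H$. Splitting the second moment into squared mean and variance,
$$
E_0[(f_G^\top\mu_x)^2\mid O,U]\le(\bar f^\top\mu_x)^2+\sum_t\omega_t\mu_{x,t}^2 .
$$

For the first term, conditional Jensen gives
$$
E_0[(\bar f^\top\mu_x)^2\mid O]\le\frac nm\|\bar f\|_2^2\le\frac nm\sum_i\frac1{|F_i|}.
$$
Its expectation is at most $4n/H^2\le4/H$.

In the second term, the groups with $|F_i|\ge H/8$ contribute at most $(8/H)\|\mu_x\|_2^2$. For the other groups we use $E_0[\mu_{x,t}^2\mid O]\le n/m$ and the fact that $\omega$ sums to one on each group. Their expected contribution is at most $(m/H)(n/m)(12/H)\le12/H$.

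Together with (9) and (10), these bounds give
$$
d_0^{-1}\sum_xE_GI_{G,x}\le2\zeta^2\,\frac{16+64\kappa}H+2\zeta^4\le\frac{162\,\zeta^2\kappa}H=\frac{162}{2000K}.
$$

*Step 6: conclusion.* For fixed $G$ and $x$ the agents are independent, so their divergences add. The complete data of agent 1 contribute at most $n\zeta^2v\le1/2000$. The divergence between the laws of everything available to the output rule is therefore at most $163/2000<1/8$, on average over $G$ and $x$. By Pinsker's and Jensen's inequalities, the average total variation distance is at most $1/4$.

The maximum of $Q^*$ over the hub pairs is $b+y_0$ under $P_{G,0}$ and $b+y_1$ under $P_{G,x}$. An estimate with error below $(y_1-y_0)/2$ distinguishes the two. The two error probabilities of any test sum to at least $3/4$ on average. So for some kernel, $\|\hat Q-Q^*\|\ge(y_1-y_0)/2$ with probability at least $3/8$.

Any policy uses a fraction $1/(m+1)\le1/5$ of the hub pairs. Hence the average probability under $P_{G,x}$ that $\hat\pi$ uses $x$ is at most $1/5+1/4<1/2$. A policy that avoids $x$ has the same value under $P_{G,x}$ as under $P_{G,0}$. At the hub of $x$ this value is at most $b+y_0$, while the optimal value is $b+y_1$. So for some kernel, $\|V^*-V^{\hat\pi}\|\ge y_1-y_0$ with probability at least $1/2$.

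Both assertions now follow from (8). ∎
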